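\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\sG}{\mathsf{sGAff}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{Schematic homotopy types and free affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Katzarkov, Pantev and To\"en:
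over any field, pointed schematic homotopy types are modelled by
P-local simplicial affine group schemes, or equivalently by
cosimplicial Hopf algebras up to quasi-isomorphism. The proof rests on
the fact that the free affine group scheme on an affine scheme has
cohomological dimension at most one. It needs no model structure on
Hopf algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Schematic homotopy types were introduced by To\"en \cite{To} to play
for a whole homotopy type the role that pro-algebraic groups play for
its fundamental group. The loop stack of such an object is the spectrum
of a cosimplicial algebra, and its group law is given only up to
coherent homotopy. Katzarkov, Pantev and To\"en proved that the group
law, and all homomorphisms, can be made strict
\cite[Theorem~3.14, Corollary~3.18]{KPT}. Thus pointed schematic
homotopy types are described by honest cosimplicial Hopf algebras. We
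give a simpler proof of this theorem, over an arbitrary field and on
the level of mapping spaces.

The proof in \cite{KPT} first builds a model structure on simplicial
affine group schemes. It then constructs a localization by a small
object argument, computes maps from cofibrant objects to twisted
Eilenberg--MacLane objects, and passes to homotopy limits. A second
small object argument gives essential surjectivity. Pridham \cite{Pr1}
developed a related model in characteristic zero, based on Levi
decompositions and on another model structure. We know of no proof over
a general field other than the original one.

We replace these constructions by one observation: the loop stack of a
schematic homotopy type is covered, \emph{as a group}, by an ordinary
affine group scheme. To find it, choose any affine scheme covering the
loop stack and take the free affine group scheme that it generates.
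Repeating the observation gives a hypercover by affine group schemes.
This hypercover is automatically a strict simplicial group scheme,
because affine group schemes form an ordinary category. The
construction also works over a base, and in that form it yields both
essential surjectivity and full faithfulness. The localization functor
comes out as a consequence.

Several ingredients have precedents. For the free group on a set, the
cohomological computation underlies To\"en's construction of the
schematization \cite[\S3.3]{To}, and a similar vanishing for cofibrant
objects occurs in the proof of \cite[Proposition~3.11]{KPT}. Refining a
hypercover in one degree at a time goes back to Verdier
\cite[Expos\'e~V, \S7]{SGA4}; Pridham \cite[\S4]{Pr2} resolves
geometric stacks by affine schemes in this way. We pass to the limit of
the refinements using the repleteness of the fpqc topology
\cite[Example~3.1.7]{BS}, which was applied to affine stacks in
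\cite{MR}. The deduction of full faithfulness follows the pattern of
the approximation theorems of Waldhausen and Cisinski (see
\cite[\S7.6]{Ci}).

Section~\ref{sec:review} states what we need from \cite{To}; the
original proof relies on this material too. Section~\ref{sec:model}
proves the comparison, Theorem~\ref{main}. Section~\ref{sec:cons}
recovers the characterization of schematic homotopy types by their
homotopy sheaves and the Hopf algebra formula for the schematization.
No result of \cite{KPT} is used. We do not discuss the equivariant
model or the geometric applications given there.

\bigskip

\noindent\textit{Conventions:} Fix universes $\mathbb U\in\mathbb V$
with $\mathbb N\in\mathbb U$, and a field $k\in\mathbb U$. Schemes and
algebras are over $k$ and lie in $\mathbb U$. Algebras and Hopf
algebras are commutative. We write $\St$ for the $\infty$-category of
\emph{stacks}, that is, of hypercomplete fpqc sheaves of
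$\mathbb V$-spaces on affine schemes. It underlies the model category
$\mathsf{SPr}(k)$ of \cite{To,KPT}. The $\infty$-category $\Grp$ of
group objects in $\St$ is equivalent, through $B$ and $\Omega$, to that
of pointed connected stacks \cite[Lemma~7.2.2.11]{Lu}. Limits and
colimits are homotopical, and $|X|$ is the colimit of a simplicial
object $X$. Limits and the functor $|-|$ in $\Grp$ are computed in
$\St$. For a simplicial affine scheme $X$, the stack $|X|$ is the one
associated with the simplicial presheaf represented by $X$. An
\emph{epimorphism} is a map that is surjective on the sheaves $\pi_0$.

\section{Review of schematic homotopy types}\label{sec:review}

For a cosimplicial algebra $A$ with cofibrant replacement $Q\to A$, put
$\mathbb R\Spec A=|\Spec Q|$. Stacks of this form are called
\emph{affine}. Note that $\Spec Q_0\to|\Spec Q|$ is an epimorphism from
an affine scheme. For a simplicial affine scheme $X$ we set
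$X^{\aff}=\mathbb R\Spec\cO(X)$.

Let $\sG$ be the category of simplicial affine group schemes. It is
opposite to the category of cosimplicial Hopf algebras. A \emph{test
object} of $\sG$ is a semidirect product $K(V,n)\rtimes\Gamma$, where
$\Gamma$ is an affine group scheme of finite type, $V$ is a finite
dimensional representation of $\Gamma$, and $n\ge1$. The test objects
of $\Grp$ are the realizations of these.

\begin{df}\label{def}
A morphism in $\Grp$ is a \emph{P-equivalence} if $\Map(-,T)$ inverts
it for every test object $T$. An object $\cG$ is \emph{P-local} if
$\Map(-,\cG)$ inverts all P-equivalences. It is \emph{schematic} if it
is P-local and its underlying stack is affine. A \emph{pointed
schematic homotopy type} is a pointed stack $B\cG$ with $\cG$
schematic.
\end{df}

This is \cite[Definitions~3.1.1, 3.1.2]{To} written in terms of loop
groups. Allowing $\Gamma$ to be of infinite type changes nothing, since
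the additional test objects are limits of the ones above.

We use the following results of To\"en.

\begin{itemize}
\item[(A)] Affine schemes and the stacks $K(\mathbb G_a,n)$ are affine
stacks, and affine stacks are stable under $\mathbb U$-small limits
\cite[\S2.2]{To}.
\item[(B)] For a simplicial affine scheme $X$ and an affine stack $T$,
the map $\Map(X^{\aff},T)\to\Map(|X|,T)$ is an equivalence. A map
$X\to Y$ of simplicial affine schemes induces an equivalence
$X^{\aff}\to Y^{\aff}$ if and only if $\cO(Y)\to\cO(X)$ is a
quasi-isomorphism \cite[\S\S2.2, 2.3]{To}.
\item[(C)] A pointed affine stack $N$ with $H^0(N,\cO)=k$ is connected,
and its homotopy sheaves are unipotent affine group schemes
\cite[Theorem~2.4.5]{To}.
\item[(D)] A group stack is schematic if its $\pi_0$ is an affine group
scheme and its $\pi_i$, $i>0$, are unipotent affine group schemes
\cite[Theorem~3.2.4]{To}.
\end{itemize}

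By (A), test objects are schematic, and schematic groups are stable
under $\mathbb U$-small limits. An affine group scheme is the limit of
its quotients of finite type, which are test objects with $V=0$. So it
is schematic.

The next statement is also To\"en's \cite[Corollary~3.2.7]{To}. We
include its deduction from the facts above.

\begin{prop}\label{aff}
Let $G\in\sG$. Then $G^{\aff}$ is a group stack satisfying the
hypothesis of \textup{(D)}, hence schematic, and $|G|\to G^{\aff}$ is a
P-equivalence.
\end{prop}

\begin{proof}
By the K\"unneth formula, a tensor product of two cofibrant
replacements is a cofibrant replacement. So $(-)^{\aff}$ preserves
finite products. Applying (B) to all powers of $G$, we see that
$G^{\aff}$ is a group and that $|G|\to G^{\aff}$ is the universal
homomorphism to a group whose underlying stack is affine. In particular
it is a P-equivalence.

Put $\pi=\Spec H^0(\cO(G))$. Since $\cO(\pi)$ is a Hopf subalgebra of
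$\cO(G_0)$, the composite $G_0\to G^{\aff}\to\pi$ is faithfully flat
\cite[III, \S3, no.~7]{DG}. The fibre $N$ of $G^{\aff}\to\pi$ is affine
by (A), and translation gives an equivalence
\[
G_0\times_\pi G^{\aff}\simeq G_0\times N
\]
over $G_0$. By flat base change, the ring of functions is $\cO(G_0)$ on
the left and $\cO(G_0)\otimes H^0(N,\cO)$ on the right. Hence
$H^0(N,\cO)=k$. By (C), we get $\pi_0(G^{\aff})=\pi$, and
$\pi_i(G^{\aff})=\pi_i(N)$ is a unipotent affine group scheme for
$i>0$.
\end{proof}

\section{The Hopf algebra model}\label{sec:model}

\subsection{Simplicial group schemes and their realizations}

A morphism of $\sG$ is a \emph{weak equivalence} if it induces
isomorphisms on homotopy group schemes. These group schemes represent
the sheaves $\pi_i|G|$, so $f$ is a weak equivalence exactly when $|f|$
is an equivalence. Let $\sL$ be the $\infty$-category obtained from
$\sG$ by inverting the weak equivalences. Define P-equivalences and
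P-local objects of $\sL$ as in Definition~\ref{def}, and let
$\sL^P\subset\sL$ be the full subcategory of P-local objects. By
\cite{DK}, the mapping spaces of $\sL$ are the derived mapping spaces
used in \cite{KPT}. Thus the homotopy category of $\sL^P$ is the
category denoted $\operatorname{Ho}^P(\sG)$ there.

\begin{lem}\label{lex}
Every morphism of $\sL$ is homotopic to a fraction $fw^{-1}$, with $f$
and $w$ in $\sG$ and $w$ a weak equivalence. The $\infty$-category
$\sL$ has finite limits, and $|-|:\sL\to\Grp$ preserves them and
reflects equivalences.
\end{lem}

\begin{proof}
Call $G\to H$ a fibration if $G(R)\to H(R)$ is a Kan fibration for
every algebra $R$. Simplicial groups are Kan complexes, so every object
is fibrant and $G^{\Delta^1}$ is a path object. A pullback along a
fibration is a homotopy pullback on $R$-points, and sheafification is
left exact. So $|-|$ preserves such pullbacks, and in particular
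trivial fibrations are stable under base change. Thus $\sG$ is a
category of fibrant objects.

In any category of fibrant objects, morphisms of the localization are
fractions \cite[Theorem~1]{Br}. This also shows that $|-|$ reflects
equivalences. Moreover, the localization has finite limits, and they
are preserved by any functor whose restriction to the original category
preserves the final object and pullbacks along fibrations
\cite[Proposition~7.5.6]{Ci}.
\end{proof}

\subsection{Free affine group schemes}

Let $S$ be an affine scheme. Form the product of the groups $\Gamma$
over a set of representatives of all maps $S\to\Gamma$ to affine group
schemes of finite type. Let $F=F(S)$ be the smallest closed subgroup
scheme of this product through which $S$ factors. For $\Gamma$ of
finite type, restriction to $S$ is a bijection
\begin{equation}\label{univ}
\Hom(F,\Gamma)\cong\Gamma(S).
\end{equation}
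Indeed, the projections provide extensions, and the equalizer of two
extensions is a closed subgroup through which $S$ factors. The key
point is that $F$ remains free among all P-local groups.

\begin{prop}\label{free}
For every P-local $\cG$, the restriction map
$\Map_{\Grp}(F,\cG)\to\Map_{\St}(S,\cG)$ is an equivalence.
Consequently, every schematic group receives a homomorphism from an
affine group scheme which is an epimorphism.
\end{prop}

\begin{proof}
We first show that $H^i(F,V)=0$ for all representations $V$ and all
$i\ge2$. For $V$ finite dimensional, apply \eqref{univ} to
$V\rtimes GL(V)$ and to $GL(V)$. It shows that restricting crossed
homomorphisms to $S$ gives an isomorphism
\[
Z^1(F,V)\cong V\otimes\cO(S).
\]
Both sides commute with filtered unions, so this holds for every $V$.
Hence $Z^1(F,-)$ preserves surjections, and so does its quotient
$H^1(F,-)$. Embed $V$ in the acyclic representation
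$I=V\otimes\cO(F)$. Then $H^2(F,V)\cong H^1(F,I/V)$ is a quotient of
$H^1(F,I)=0$. The higher groups vanish by induction, since
$H^{i+1}(F,V)\cong H^i(F,I/V)$.

Next suppose that $\cG$ is a test object $T=|K(V,n)\rtimes\Gamma|$.
Both mapping spaces lie over the set \eqref{univ}, and we compare their
fibres over a homomorphism $\rho:F\to\Gamma$. The fibres are pointed by
the section $\Gamma\to T$. The first is the space of pointed lifts of
$B\rho$ to $BT$, and the second is $\Map(S,K(V,n))$. Their $j$-th
homotopy groups are respectively
\[
H^{n+1-j}(BF,*\,;V)\qquad\text{and}\qquad H^{n-j}(S,V\otimes\cO).
\]
The relative group $H^i(BF,*\,;V)$ is zero for $i\le0$ and equals
$H^i(F,V)=0$ for $i\ge2$. As $S$ is affine, both fibres therefore have
homotopy in degree $n$ only. Taking $n$-fold loops in the fibres
replaces $T$ by $V\rtimes\Gamma$. So the map on $\pi_n$ is bijective by
\eqref{univ}.

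We have shown that the map $\Omega\Sigma(S_+)\to F$ from the free group
stack on $S$ is a P-equivalence. This proves the first assertion for
every P-local $\cG$. If $\cG$ is schematic, choose an epimorphism
$S\to\cG$ from an affine scheme. Its extension $F(S)\to\cG$ is again an
epimorphism.
\end{proof}

\subsection{Resolutions by affine group schemes}

For a simplicial object $X$ of $\Grp$, let $M_mX$ be its $m$-th
matching object, the finite limit of $X$ over the proper faces of
$\Delta^m$. A map $Y\to X$ is a \emph{hypercover} if
\[
\mu_m:Y_m\longrightarrow X_m\times_{M_mX}M_mY
\]
is an epimorphism for all $m\ge0$. Hypercovers are stable under base
change and composition. Since $\St$ is hypercomplete, a hypercover
$Y\to\cG$ of a constant object induces an equivalence $|Y|\simeq\cG$
\cite[Theorem~6.5.3.12]{Lu}. We need three standard sources of
hypercovers.

\begin{lem}\label{hyper}
\begin{enumerate}
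\item For $E\in\sG$, the augmentation $E\to|E|$ is a hypercover.
\item Let $c_n$ be the right adjoint of $X\mapsto X_n$, so that
$(c_nZ)_m=Z^{\Hom([n],[m])}$. It sends epimorphisms to hypercovers.
\item If $\cdots\to X^1\to X^0$ is a tower of hypercovers with limit
$X$, then $X\to X^0$ is a hypercover.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Sheafification preserves finite limits and epimorphisms, so it
suffices to treat the Kan complexes $Y=E(R)$. The target of $\mu_m$ is
then the homotopy fibre product of $Y^{\Delta^m}$ and the set
$\Hom(\partial\Delta^m,Y)$ over $Y^{\partial\Delta^m}$. Since
$Y^{\Delta^m}\to Y^{\partial\Delta^m}$ is a fibration, this is the
strict fibre product, whose set of vertices is $Y_m$.

(2) The object $M_mc_nZ$ is the product of the factors indexed by the
non-surjective maps $[n]\to[m]$. So for $Z\to Z'$, the map $\mu_m$ is a
base change of $Z^J\to(Z')^J$, where $J$ is the finite set of
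surjections $[n]\to[m]$.

(3) Put $Y^i=X^i_m\times_{M_mX^i}M_mX$. Each $Y^{i+1}\to Y^i$ is a base
change of the map $\mu_m$ of $X^{i+1}\to X^i$, hence an epimorphism. We
must show that $X_m=\lim Y^i\to Y^0$ is one too. A point of $Y^0(R_0)$
lifts successively to points of $Y^i(R_i)$, for suitable faithfully
flat maps $R_0\to R_1\to\cdots$. It therefore lifts to $\lim Y^i$ over
$\operatorname{colim}R_i$, which is faithfully flat over $R_0$.
\end{proof}

Call a morphism $\cG\to\cH$ of $\Grp$ \emph{relatively schematic} if
$Z\times_{\cH}\cG$ is schematic for every homomorphism $Z\to\cH$ from
an affine group scheme.

\begin{prop}\label{strict}
Let $E\in\sG$ and let $\cG\to|E|$ be relatively schematic. Then there
are a morphism $G\to E$ in $\sG$ and an equivalence $|G|\simeq\cG$ over
$|E|$. In particular, taking $E=1$, every schematic group is of the
form $|G|$.
\end{prop}

\begin{proof}
The simplicial object $X^0=E\times_{|E|}\cG$ has schematic terms, and
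it is a hypercover of $\cG$ by Lemma~\ref{hyper}(1). Fix a sequence
$n_0,n_1,\dots$ in which every natural number occurs infinitely often.
Suppose that $X^i$ has been defined and has schematic terms, and put
$n=n_i$. By Proposition~\ref{free} there is an epimorphism
$Z_i\to X^i_n$ from an affine group scheme. Set
\[
X^{i+1}=X^i\times_{c_n(X^i_n)}c_n(Z_i).
\]
Its terms are finite limits of schematic groups, hence schematic. The
map $X^{i+1}\to X^i$ is a hypercover by Lemma~\ref{hyper}(2). By
adjunction, its component in degree $n$ factors through $Z_i$.

Let $G=\lim X^i$. By Lemma~\ref{hyper}(3) it is a hypercover of $\cG$,
so $|G|\simeq\cG$ over $|E|$. For fixed $n$, the tower $(X^i_n)_i$ is
interleaved with a tower formed by the $Z_i$ with $n_i=n$. Hence $G_n$
is a limit of affine group schemes, and so is an affine group scheme.
Finally, affine group schemes form an ordinary category which is a full
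subcategory of $\Grp$. So $G$ is an object of $\sG$, and
$G\to X^0\to E$ is a morphism of $\sG$.
\end{proof}

\subsection{The comparison theorem}

Applied to graphs of homomorphisms, Proposition~\ref{strict} computes
mapping spaces.

\begin{prop}\label{maps}
Let $G,H\in\sG$, with $|H|$ schematic. Then
$\Map_{\sL}(G,H)\to\Map_{\Grp}(|G|,|H|)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\cE$ be the class of objects $E$ of $\sL_{/G}$ for which
$|E|\to|G|$ is relatively schematic. It contains $G\times H$, and it is
stable under finite limits by Lemma~\ref{lex}. It suffices to prove
that for all $E\in\cE$ the map
\[
\theta_E:\Sec(E\to G)\longrightarrow\Sec(|E|\to|G|)
\]
between spaces of sections, taken in $\sL$ and in $\Grp$, is an
equivalence.

Any section $s:|G|\to|E|$ is relatively schematic. Indeed, for an
affine group scheme $Z$ over $|E|$ we have
\[
Z\times_{|E|}|G|\simeq Z\times_{\cH}Z,
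\qquad\text{where }\cH=Z\times_{|G|}|E|\text{ is schematic}.
\]
Proposition~\ref{strict} gives a morphism $G'\to E$ whose realization
is equivalent to $s$ over $|E|$. The composite $G'\to E\to G$ is an
equivalence in $\sL$ by Lemma~\ref{lex}. Inverting it gives a section
of $E$ with image $s$. So every $\theta_E$ is surjective on $\pi_0$.

The space of paths between two sections $a,b$ of $E$ is the space of
sections of $G\times_{a,E,b}G\in\cE$, and likewise after realization.
So the maps that $\theta_E$ induces on path spaces are again of the
form $\theta_{E'}$ with $E'\in\cE$. A map which is surjective on
$\pi_0$ and $r$-connected on all path spaces is $(r+1)$-connected. By
induction, every $\theta_E$ is $r$-connected for all $r$.
\end{proof}

We can now prove the theorem. On homotopy categories, part (1) is
\cite[Theorem~3.14]{KPT} and part (3) is
\cite[Corollaries~3.17, 3.18]{KPT}.

\begin{thm}\label{main}
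Let $k$ be any field.
\begin{enumerate}
\item The functor $G\mapsto B|G|$ from $\sL^P$ to pointed stacks is
fully faithful. Its essential image is the class of pointed schematic
homotopy types.
\item The inclusion $\sL^P\subset\sL$ has a left adjoint
$G\mapsto G^P$, and $|G^P|\simeq G^{\aff}$.
\item A morphism $G\to H$ of $\sG$ is a P-equivalence if and only if
$\cO(H)\to\cO(G)$ is a quasi-isomorphism. The functor
$A\mapsto B\,\mathbb R\Spec A$ is an anti-equivalence from cosimplicial
Hopf algebras, localized at the quasi-isomorphisms, to pointed
schematic homotopy types.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{maps}, applied to test objects, shows that a morphism
$f$ of $\sL$ is a P-equivalence if and only if $|f|$ is one. A second
application shows that $H$ is P-local whenever $|H|$ is schematic.

Let $G\in\sG$. By Propositions~\ref{aff} and~\ref{strict} there is
$G^P\in\sG$ with $|G^P|\simeq G^{\aff}$. By Proposition~\ref{maps}, the
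P-equivalence $|G|\to G^{\aff}$ lifts to a morphism $\eta:G\to G^P$ of
$\sL$. Thus $\eta$ is a P-equivalence to a P-local object, which
proves~(2).

If $G$ is itself P-local, then $\eta$ is an equivalence, so $|G|$ is
schematic. Hence $\sL^P$ consists exactly of the objects with schematic
realization. Now (1) follows from Propositions~\ref{maps}
and~\ref{strict}.

By (2), a morphism $f$ of $\sG$ is a P-equivalence if and only if
$f^{\aff}$ is an equivalence. By (B), this means that $\cO(f)$ is a
quasi-isomorphism. Part (2) also exhibits $\sL^P$ as the localization
of $\sL$ at its P-equivalences. Since morphisms of $\sL$ are fractions,
$\sL^P$ is equally the localization of $\sG$ at its P-equivalences.
Together with (1), this proves (3).
\end{proof}

\section{Some consequences}\label{sec:cons}

The first consequence is the converse of (D).

\begin{cor}[{\cite[Corollary~3.16]{KPT}}]
A pointed connected stack is a schematic homotopy type if and only if
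its $\pi_1$ is an affine group scheme and its $\pi_i$, $i>1$, are
unipotent affine group schemes.
\end{cor}

\begin{proof}
Sufficiency is (D). Conversely, a schematic group has the form $|G|$ by
Proposition~\ref{strict}. Being affine, it is equivalent to $G^{\aff}$,
and Proposition~\ref{aff} applies.
\end{proof}

The \emph{schematization} $(X\otimes k)^{\mathrm{sch}}$ of a pointed
connected simplicial set $X$ is the universal pointed schematic
homotopy type receiving a map from the constant stack $X$. We may
assume that $X$ has a single vertex. Let $GX$ be its Kan loop group,
and let $GX^{\alg}\in\sG$ be the levelwise pro-algebraic completion.

\begin{cor}[{\cite[Theorem~3.3.4]{To}, \cite[Corollary~3.19]{KPT}}]
For such an $X\in\mathbb U$,
\[
(X\otimes k)^{\mathrm{sch}}\simeq B\,\mathbb R\Spec\cO(GX^{\alg})
\simeq B\,|(GX^{\alg})^P|.
\]
\end{cor}

\begin{proof}
The group $GX_n$ is free on some set $I$. Put $S=\Spec k^I$. Then
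$T(S)\simeq T(k)^I$ whenever $T$ is an affine scheme or a test object.
Hence $GX_n^{\alg}=F(S)$, and $GX_n\to GX_n^{\alg}$ is a P-equivalence
by Proposition~\ref{free}. P-equivalences are stable under colimits. By
Proposition~\ref{aff}, the composite
\[
\Omega X\simeq|GX|\longrightarrow|GX^{\alg}|\longrightarrow
(GX^{\alg})^{\aff}
\]
is therefore a P-equivalence to a schematic group. Its classifying
stack thus has the required universal property. The second equivalence
is Theorem~\ref{main}(2).
\end{proof}

\end{document}
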